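\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CFD}{\widehat{CFD}}
\newcommand{\CFDA}{\widehat{CFDA}}
\newcommand{\CFDD}{\widehat{CFDD}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dr}{\mathrm{dr}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Handlebodies and Lefschetz fibrations with corners]{Drilled handlebodies and the bordered Floer maps of Lefschetz fibrations with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}


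\begin{abstract}
Brown associated to each Lefschetz fibration over a rectangle a morphism between the bimodules $\CFDA$ of its bottom and top edges, and showed that it is well defined up to homotopy. We give a simpler proof. Drilling out the marked section turns a mapping cylinder into a handlebody, and passing a critical value changes one meridian of this handlebody. The morphisms between the two type $D$ structures form a cyclic module with a unique homogeneous generator. This generator defines the map with no auxiliary choices, and every one of Brown's triangle counts is homotopic to it.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer theory assigns groups to closed 3-manifolds and homomorphisms to cobordisms between them \cite{OS4}. Its bordered version, due to Lipshitz, Ozsv\'ath and Thurston \cite{LOT1, LOT2}, assigns an algebra to a parametrized surface and a bimodule $\CFDA(f)$ to a mapping cylinder $f$. Gluing cylinders corresponds to the tensor product $\boxtimes$.

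Brown \cite{Brown} connected these two pictures using \emph{cornered Lefschetz fibrations}, or CLFs. These are Lefschetz fibrations over a square, with nonseparating vanishing cycles and a framed section, viewed as cobordisms from the mapping cylinder over the bottom edge to the one over the top edge. They can be stacked vertically or placed side by side. Brown cuts a CLF into pieces with at most one critical point, counts holomorphic triangles in a Heegaard triple for each piece, and combines the resulting maps by composition and $\boxtimes$. Brown's main theorem \cite[Theorems 1.1 and 5.1]{Brown} says that the outcome is an invariant. We prove it in the following form.

\begin{theorem}\label{main}
A cornered Lefschetz fibration $W$ from $f$ to $f'$ induces a type $DA$ morphism
\[
F_W \co \CFDA(f) \to \CFDA(f'),
\]
well defined up to chain homotopy. Up to homotopy, these morphisms have the following properties.
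\begin{enumerate}
\item If $W$ has no critical points, then $F_W$ is the identity.
\item If $W$ has one critical point, then $F_W$ is the triangle map of any of Brown's Heegaard triples for $W$, for any generic choice of almost complex structures.
\item Vertical and horizontal compositions satisfy
\[
F_{W \circ_v W'} = F_{W'} \circ F_W, \qquad F_{W \circ_h W'} = F_W \boxtimes F_{W'}.
\]
\end{enumerate}
In particular, the map assembled from triangle counts along any decomposition of $W$ is homotopic to $F_W$.
\end{theorem}

The proof in \cite{Brown} follows the triangle map through two kinds of handleslide, isotopies, changes of almost complex structure and destabilizations, and then establishes a pairing lemma for triangles. We need none of these steps. The complement of the marked section in a mapping cylinder $f$ is a bordered handlebody $U_f$. If $f'$ differs from $f$ by a nonseparating Dehn twist, then $U_f$ and $U_{f'}$ share all but one of their meridians. All such pairs of handlebodies are diffeomorphic, and in one model each type $D$ structure has a single generator. In that model one sees directly that there is a preferred morphism. It depends only on $f$ and $f'$, and it survives any reparametrization of the boundary. The first fact replaces Brown's invariance lemmas, and the second replaces the stabilization and pairing lemmas.

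The construction of $F_W$, its invariance, and properties (1) and (3) use only the bordered theory of 3-manifolds. Holomorphic polygons enter only in the proof of (2), which is a dimension count in the surgery exact triangle. No invariance or pairing theorem for triangle maps is used there either.

Several ideas come from earlier work. The passage from the interchange law for $\boxtimes$ to invariance under Hurwitz moves is Brown's. Lemma \ref{rigid} is the rigidity theorem of Hendricks and Lipshitz \cite[Section 4]{HL}, who attribute it to unpublished work of Lipshitz, Ozsv\'ath and Thurston; we include a proof because we need every summand of the algebra. The use of morphisms between bordered modules to describe cobordism maps of closed 3-manifolds was proposed in \cite{Mor} and carried out by Cohen \cite{Cohen}. In \cite{DC1, DC2}, the maps between the identity cylinder and its $0$-surgery are characterized by their cones and gradings, and this is used to recognize them as triangle counts. The second of those papers also proves a general pairing theorem for polygons, which we do not use. The contribution here is the observation that drilling removes all choices from the map of a Lefschetz critical point.

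\section{Bordered bimodules}

We work over $\mathbb{Z}/2\mathbb{Z}$ and in homotopy categories. Thus $\Hom$ means homotopy classes of homomorphisms, and an isomorphism is the class of a homotopy equivalence.

\subsection{Notation}

A pointed matched circle $\Z$ determines a surface with a marked disk and a differential algebra $\A(\Z)$, spanned by upward-moving strand diagrams. A mapping cylinder $f$ from $\Z_1$ to $\Z_2$ is a product $\Sigma \times [0,1]$ with a framed section and with ends parametrized by $-\Z_1$ and $\Z_2$. Concatenation is written from left to right, and $\bar f$ denotes $f$ with the names of its ends exchanged. We abbreviate
\[
[f] = \CFDA(f), \qquad D(U) = \CFD(U), \qquad K = \CFDD(1),
\]
where $U$ is a bordered 3-manifold with connected boundary and $1$ is an identity cylinder. The bimodule $\CFDD(f)$ is a type $D$ structure over $\A(\Z_1) \otimes \A(-\Z_2)$. We write $\boxtimes_1$ and $\boxtimes_2$ for tensor products along these two factors.

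The operation $\boxtimes$ is a model for the derived tensor product \cite[Sections 2.3--2.4]{LOT2}. In particular, it is associative up to natural isomorphism, and it satisfies the interchange law
\begin{equation}\label{interchange}
u \boxtimes v = (\Id \boxtimes v) \circ (u \boxtimes \Id) = (u \boxtimes \Id) \circ (\Id \boxtimes v).
\end{equation}

\subsection{Gradings}

We recall the gradings from \cite[Section 3.3 and Chapter 10]{LOT1} and \cite[Sections 2.5 and 6.5]{LOT2}. The algebra is graded by a group $G$ with a central element $\lambda$. An element of $G$ consists of a Maslov component and a support, which is a 1-chain on the circle. A type $D$ structure is graded by a $G$-set. A domain $B$ from $x$ to $y$ in a Heegaard diagram determines an element $\kappa(B) \in G$, with Maslov component $e(B) + n_x(B) + n_y(B)$ and with support given by the multiplicities of $B$ along the boundary. The relation $\gr(x) = h \gr(y)$ holds exactly when $h = \kappa(B)$ for some such $B$. One may equivalently use the refined gradings, by a subgroup of $G$; each version determines the other.

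If $M$ and $N$ are graded by $S$ and $S'$, then $\Hom(M,N)$ is graded by $(S \times S')/G$. A term $x \mapsto a \otimes y$ has as its degree the orbit of $(\gr(x), \gr(a)\gr(y))$, and $\lambda$ acts on degrees through the second entry. A morphism is \emph{homogeneous} if it lies in a single degree.

An isomorphism of modules or bimodules is \emph{graded} if it preserves degrees once the two grading sets are embedded equivariantly in a common set. Graded isomorphisms are closed under composition, inversion and $\boxtimes$. They include the associativity isomorphisms, and composing with them preserves homogeneity. We use the following standard results.

\begin{enumerate}
\item[(B1)] The equivalences induced by Heegaard moves and changes of almost complex structure are graded. So are the pairing equivalences
\begin{gather*}
[a] \boxtimes [f] \cong [af], \qquad [a] \boxtimes D(U) \cong D(aU), \\
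[a] \boxtimes_1 \CFDD(Y) \cong \CFDD(aY),
\end{gather*}
and the analogue for $\boxtimes_2$. Here $Y$ is any bordered manifold with two boundary components joined by a framed arc \cite[Sections 6--7]{LOT2}.

\item[(B2)] The bimodule $[1]$ is graded isomorphic to the unit $\mathbb{I}$ for $\boxtimes$. Hence $[a] \boxtimes -$ is an equivalence of categories, and $- \boxtimes K$ is an equivalence from type $DA$ to type $DD$ bimodules, with inverse $- \boxtimes \widehat{CFAA}(1)$. For each number of strands, the refined grading set of $[a]$ is free and transitive on both sides \cite[Sections 8--9]{LOT2}.

\item[(B3)] In the standard diagram for the identity, $K$ has one generator for each pair of complementary idempotents. Its differential is multiplication by $\sum_\rho a(\rho) \otimes a(-\rho)$, summed over all chords $\rho$ \cite[Theorem 1]{Fact}.
\end{enumerate}

\subsection{Rigidity}

In the standard diagram for the identity, each region away from the marked arc is an octagon, of Euler measure $-1$. It has two $\beta$-sides, and any generator contains exactly one endpoint of each. So in this diagram
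\begin{equation}\label{octagon}
e(B) + n_x(B) + n_y(B) = 0 \quad \text{for every domain } B.
\end{equation}

\begin{lemma}\label{rigid}
The only graded automorphism of $[f]$, or of $[f] \boxtimes K$, is the identity.
\end{lemma}

\begin{proof}
Tensoring with the invertible bimodules of (B2) reduces us to a graded automorphism $u$ of $K$. Modulo strand diagrams with a moving strand, the differential of $K$ vanishes, so $u$ becomes an invertible linear map. Distinct generators have distinct idempotents, so $u(x)$ contains the term $x$ for every generator $x$. Every term $(a \otimes b) \otimes y$ of $u(x)$ therefore satisfies $\gr(x) = \gr(a \otimes b)\gr(y)$. By \eqref{octagon}, the Maslov components of $a$ and $b$ sum to zero.

The Maslov component of a strand diagram is its number of crossings, minus the sum of the average multiplicities of its support at the initial points of its strands. Each crossing contributes $1$ to that sum, and each moving strand contributes a further $1/2$ at its own initial point. The Maslov component is thus negative unless the diagram is an idempotent. Hence $a$ and $b$ are idempotents, and $u(x) = x$.
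\end{proof}

Consequently, two models of $[f]$ are related by exactly one graded isomorphism, and we identify them by it. By (B1), this is the identification given by any sequence of Heegaard moves and pairing equivalences. Theorem \ref{main} is stated with respect to these identifications.

\section{Handlebodies and the mapping class groupoid}

\subsection{Adjacent handlebodies}

\begin{definition}
Two bordered handlebodies $U, U'$ of genus $n$, with the same parametrized boundary, are \emph{adjacent} if they have complete systems of meridians
\[
(\beta_1, \beta_2, \ldots, \beta_n) \quad \text{and} \quad (\gamma_1, \beta_2, \ldots, \beta_n)
\]
in which $\beta_1$ and $\gamma_1$ meet transversely in one point.
\end{definition}

\begin{lemma}\label{key}
Let $U$ and $U'$ be adjacent, of genus $n$. Then
\[
\dim \End(D(U)) = 2^n, \qquad \dim \Hom(D(U), D(U')) = 2^{n-1},
\]
and exactly one homogeneous class $\Theta(U,U')$ generates the second space as a module over the first. This class is preserved by graded isomorphisms, and for any mapping cylinder $a$ the pairing equivalences carry $\Id_{[a]} \boxtimes \Theta(U,U')$ to $\Theta(aU, aU')$.
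\end{lemma}

\begin{proof}
The equivalence $[a] \boxtimes -$ induces isomorphisms on $\Hom$ spaces which respect composition. It sends the degree $(s,s')$ to $(ts, ts')$, where $t$ is any element of the refined grading set of $[a]$. By (B2) this is a well-defined bijection on degrees. So this functor, like a graded isomorphism, matches homogeneous generators with homogeneous generators. The last sentence of the lemma therefore follows from the rest, and to prove the rest we may reparametrize the boundary as we please.

The complement of $\gamma_1 \cup \beta_1 \cup \cdots \cup \beta_n$ is connected and planar. By the classification of surfaces, any two adjacent pairs of genus $n$ are related by a reparametrization. We take $U$ to be the boundary sum of $n$ copies of the $\infty$-framed solid torus, and obtain $U'$ by changing the first summand to the $0$-framed solid torus.

The pointed matched circle now consists of $n$ consecutive blocks of four points, matched $1 \leftrightarrow 3$ and $2 \leftrightarrow 4$ in each block. Let $\xi_i$ be the chord from $2$ to $4$ in block $i$. In the first block, let $\xi_1'$ be the chord from $1$ to $3$, and let $\rho$ be the chord from $2$ to $3$. The summands of the standard diagram are separated by the region containing the basepoint. So by the calculation for solid tori \cite[Section 11.2]{LOT1}, $D(U)$ and $D(U')$ have single generators $x$ and $y$, with
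\[
\delta^1 x = (\xi_1 + \xi_2 + \cdots + \xi_n) \otimes x, \qquad
\delta^1 y = (\xi_1' + \xi_2 + \cdots + \xi_n) \otimes y.
\]
The idempotent of $x$ occupies $\{2,4\}$ in every block. That of $y$ is the same, except that it occupies $\{1,3\}$ in the first block.

Both idempotents have one strand in each block, and strands only move upward. Hence no strand diagram between them has a strand that changes blocks. Writing $\xi_J = \prod_{i \in J} \xi_i$, we find that the two morphism complexes have bases
\[
x \mapsto \xi_J \otimes x \quad (J \subset \{1, \ldots, n\}), \qquad
x \mapsto \rho\,\xi_J \otimes y \quad (J \subset \{2, \ldots, n\}).
\]
Their differentials vanish, because these diagrams have no crossings, chords in different blocks commute, and $\xi_1 \rho = \rho\, \xi_1' = 0$. This gives the dimensions. Since $\xi_i^2 = 0$, a morphism generates the module exactly when it contains the term $\rho$. It remains to show that $\rho\,\xi_J$ and $\rho$ have different degrees when $J \neq \emptyset$.

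The domains appearing in $\delta^1 x$ form a basis for the periodic domains. So the stabilizer of $\gr(x)$ is the free abelian group on the elements $h_i = \lambda \gr(\xi_i)$. Likewise, that of $\gr(y)$ is free abelian on $\lambda \gr(\xi_1'), h_2, \ldots, h_n$. It follows that $\deg(\rho\,\xi_J) = \lambda^{-|J|} \deg(\rho)$. Suppose that $\lambda^k$ fixes $\deg(\rho)$. Since $h_2, \ldots, h_n$ commute with $\gr(\rho)$ and fix $\gr(y)$, there is an $m$ such that
\[
\lambda^{-k} \gr(\rho)^{-1} h_1^m \gr(\rho)
\]
fixes $\gr(y)$. The supports of $\xi_1, \xi_1', \xi_2, \ldots, \xi_n$ are linearly independent, so $m = 0$, and then $k = 0$. Thus $x \mapsto \rho \otimes y$ is the only homogeneous generator.
\end{proof}

The proof also shows that $\Theta(U,U')$ is the unique nonzero class of highest degree.

\subsection{Drilling a mapping cylinder}

For a connected sum of pointed matched circles, there is a homomorphism
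\[
p \co \A(\Z \# \Z') \to \A(\Z) \otimes \A(\Z')
\]
which kills every diagram with a strand passing between the summands. Applying $p$ to coefficients gives a functor $p_*$ on type $D$ structures. We grade $p_*M$ by restricting the group action on the grading set of $M$, so that $p_*$ preserves graded isomorphisms.

If $Y$ has two boundary components joined by a framed arc, let $Y_{\dr}$ be the complement of a neighborhood of the arc. By definition \cite[Section 6]{LOT2},
\begin{equation}\label{drill}
\CFDD(Y) = p_* D(Y_{\dr}).
\end{equation}
Conversely, any bordered manifold whose boundary is parametrized by a connected sum has the form $Y_{\dr}$: attach a 2-handle along the connected sum circle.

For a mapping cylinder $f$ of genus $g$, we write $U_f$ for the drilled manifold. It is the genus $2g$ handlebody $\Sigma^\circ \times [0,1]$, where $\Sigma^\circ$ is the fiber minus its marked disk. If $\#$ denotes the sum of mapping cylinders along their framed sections, then
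\[
U_{af} = (a \# 1)\, U_f, \qquad U_{fb} = (1 \# \bar b)\, U_f .
\]
The next lemma compares these reparametrizations with $p_*$. Its proof drills twice, a device also used in \cite{Hanselman}.

\begin{lemma}\label{commute}
There are graded isomorphisms, natural in the type $D$ structure $N$,
\[
p_*([a \# 1] \boxtimes N) \cong [a] \boxtimes_1 p_* N, \qquad
p_*([1 \# a] \boxtimes N) \cong [a] \boxtimes_2 p_* N.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to construct the first. Say $N$ is defined over $\A(\Z)$, where $\Z = \Z_1 \# \Z_2$. Let $V$ be the drilled identity cylinder of $\Z$. Then $D(V)$ is defined over $\A(\Z_1 \# \Z_2 \# {-\Z})$, and $U_{a \# 1} = (a \# 1 \# 1)V$. Let $q$ be the projection which separates all three summands. It consists of two cuts, which can be made in either order.

First cut off the first summand. By \eqref{drill}, this turns $D(V)$ and $D(U_{a \# 1})$ into $\CFDD(Y)$ and $\CFDD(aY)$ for some $Y$. These are related by (B1). The second cut does not involve the first tensor factor, so
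\[
q_* D(U_{a \# 1}) \cong [a] \boxtimes_1 q_* D(V).
\]
Now cut off $-\Z$ first instead. This turns $D(V)$ into $K$, and $D(U_{a \# 1})$ into $\CFDD(a \# 1) \cong [a \# 1] \boxtimes K$. The isomorphism above therefore reads
\[
p_*[a \# 1] \boxtimes K \cong ([a] \boxtimes_1 p_* \mathbb{I}) \boxtimes K.
\]
Cancel $K$ using (B2), and tensor the resulting graded isomorphism with $N$.
\end{proof}

\section{Lefschetz fibrations with one critical point}

\subsection{Definitions}

\begin{definition}[\cite{Brown}]
A \emph{CLF from $f$ to $f'$} is a Lefschetz fibration over $[0,1]^2$, with nonseparating vanishing cycles, together with a framed section and the following markings. The parts over the left and right edges are identified with products of an interval and a parametrized surface. The parts over the bottom and top edges are identified with the mapping cylinders $f$ and $f'$. These identifications agree at the corners and respect the framed section.
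\end{definition}

As usual, the critical points lie in distinct interior fibers. An isomorphism of CLFs is an isomorphism of fibrations that respects the markings. Equivalences which do not preserve fibers are treated in Section \ref{forget}.

Call a pair of mapping cylinders $(f,f')$ \emph{elementary} if $f = ab$ and $f' = a\, t_c^{\pm 1} b$, where $t_c$ is the Dehn twist about a nonseparating curve $c \subset \Sigma^\circ$. By the Picard--Lefschetz formula, the edges of a CLF with one critical point form an elementary pair. We allow both signs, so orientation conventions will play no role.

\subsection{The morphism of an elementary pair}

If $(f,f')$ is elementary, then $U_f$ and $U_{f'}$ are adjacent. Indeed, since $c$ is nonseparating, we can cut $\Sigma^\circ$ into a disk along disjoint arcs $b_1, \ldots, b_{2g}$ such that $c$ crosses $b_1$ once and misses the others. The curves $\beta_i = \partial(b_i \times [0,1])$ are meridians for $U_f$. Meridians for $U_{f'}$ are obtained by twisting them about a copy of $c$ at one end. This fixes $\beta_2, \ldots, \beta_{2g}$, and takes $\beta_1$ to a curve which meets $\beta_1$ once after an isotopy.

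By (B1), \eqref{drill} and Lemma \ref{rigid}, there is a unique graded isomorphism $[f] \boxtimes K \cong p_* D(U_f)$. Since $- \boxtimes K$ is an equivalence, we can make the following definition.

\begin{definition}
For an elementary pair $(f,f')$, let $\theta(f,f') \co [f] \to [f']$ be the unique morphism such that
\[
\theta(f,f') \boxtimes \Id_K = p_* \Theta(U_f, U_{f'}).
\]
\end{definition}

By Lemmas \ref{rigid} and \ref{key}, it depends only on $f$ and $f'$.

\begin{lemma}\label{whisker}
For an elementary pair $(f,f')$ and mapping cylinders $a$ and $b$,
\[
\Id_{[a]} \boxtimes \theta(f,f') = \theta(af, af'), \qquad
\theta(f,f') \boxtimes \Id_{[b]} = \theta(fb, f'b).
\]
\end{lemma}

\begin{proof}
Consider the graded isomorphisms
\[
([a] \boxtimes [f]) \boxtimes K \cong [a] \boxtimes_1 p_* D(U_f) \cong p_*([a \# 1] \boxtimes D(U_f)) \cong p_* D(U_{af}),
\]
and the corresponding ones for $f'$. They carry $(\Id \boxtimes \theta) \boxtimes \Id_K$ first to $\Id \boxtimes_1 p_* \Theta$ by definition, then to $p_*(\Id \boxtimes \Theta)$ by Lemma \ref{commute}, and finally to $p_* \Theta(U_{af}, U_{af'})$ by Lemma \ref{key}. By Lemma \ref{rigid}, their composites are the identifications used to define $\theta(af,af')$. This proves the first formula.

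For the second, note that $[b] \boxtimes K$ and $[\bar b] \boxtimes_2 K$ are both models of $\CFDD(b)$. This gives a graded isomorphism
\[
(M \boxtimes [b]) \boxtimes K \cong [\bar b] \boxtimes_2 (M \boxtimes K),
\]
natural in the type $DA$ bimodule $M$. The same argument now applies, with $1 \# \bar b$ in place of $a \# 1$.
\end{proof}

\subsection{Comparison with Heegaard triples}

This subsection proves part (2) of Theorem \ref{main}. It is not needed for the other parts.

Let $(H, \alpha, \beta, \gamma)$ be one of Brown's triples \cite[Section 4.2]{Brown} for a CLF from $f$ to $f'$ with one critical point. We use only the following features of it. The surface $H$ has genus $2g$ and two boundary components, joined by a marked arc. The set $\alpha$ consists of $4g$ arcs and no circles, and the diagrams $(\alpha,\beta)$ and $(\alpha,\gamma)$ represent $f$ and $f'$. The circle $\gamma_1$ meets $\beta_1$ once, and $\gamma_i$ is a small Hamiltonian translate of $\beta_i$ for $i > 1$. The triangle map $T \co [f] \to [f']$ counts rigid triangles which miss the marked arc and have a corner at the top generator $\Theta_{\beta\gamma}$.

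Let $\delta_1$ be the smoothing of $\beta_1 \cup \gamma_1$ for which $(\beta_1, \gamma_1, \delta_1)$ is a surgery triad, placed so as to meet each of $\beta_1$ and $\gamma_1$ once. For $i > 1$, let $\delta_i$ be another translate of $\beta_i$. We quote two results about polygons.

\begin{enumerate}
\item[(P1)] In a provincially admissible bordered multi-diagram whose only arcs are $\alpha$-arcs, polygon counts define maps of type $D$ structures and of bimodules, satisfying the $A_\infty$ relations. The index formula assigns to each class $B$ of triangles an element $\kappa(B) \in G$, which is the degree of the type $D$ coefficient of any rigid triangle in that class. Additivity of the index means that $\kappa$ is multiplicative under juxtaposition with bigons \cite[Section 4]{DC2}.

\item[(P2)] The triangle product of $\Theta_{\beta\gamma}$ and $\Theta_{\gamma\delta}$ vanishes. For any set of circles $\alpha'$ forming an admissible balanced sutured multi-diagram with $\beta, \gamma, \delta$, the counts of triangles and quadrilaterals with these corners give a quasi-isomorphism
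\[
\Cone\bigl(SFC(\alpha',\beta) \to SFC(\alpha',\gamma)\bigr) \to SFC(\alpha',\delta).
\]
This is the surgery exact triangle \cite[Section 4]{OS}, in its sutured form \cite[Section 4]{GW}.
\end{enumerate}

\begin{lemma}\label{triangle}
The triangle map $T$ is homotopic to $\theta(f,f')$.
\end{lemma}

\begin{proof}
Cut $H$ along the marked arc to get a surface $H_{\dr}$, and put the basepoint on one side of the cut. The $\alpha$-arcs cut $H_{\dr}$ into a disk. The provincial periodic domains are spanned by the thin domains between translates and the difference of the two triangles bounded by $\beta_1, \gamma_1, \delta_1$. So the multi-diagram is provincially admissible. Let $T_{\dr} \co D(U_f) \to D(U_{f'})$ be the triangle map of $(H_{\dr}, \alpha, \beta, \gamma)$.

\emph{Reduction to $T_{\dr}$.} The moduli spaces for $H$ are defined as those for $H_{\dr}$ which avoid both sides of the cut, with the left and right chords interleaved in all ways \cite[Section 6]{LOT2}. These are the ones whose coefficients can survive $p$. By (B3), tensoring with $K$ sums over all sequences of single chords $\rho_1, \ldots, \rho_k$ on the right, with coefficient $a(-\rho_1) \cdots a(-\rho_k)$. This is exactly the rule defining a type $D$ side (compare \cite{Zarev}). Hence $[f] \boxtimes K = p_* D(U_f)$ term by term, and similarly for $f'$, and
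\[
T \boxtimes \Id_K = p_* T_{\dr}.
\]
These identifications are graded: a domain in $H$ extends uniquely over the identity diagram, with the same boundary multiplicities, and by \eqref{octagon} its Maslov component does not change. So by Lemma \ref{key}, it suffices to show that $T_{\dr}$ is a homogeneous generator.

\emph{Homogeneity.} Let $B_0$ be a triangle class from $x_0$ to $y_0$, and let $B$ be one from $x$ to $y$, both with corner $\Theta_{\beta\gamma}$. Since $H_1(H_{\dr}, \alpha \cup \partial H_{\dr}) = 0$, the $\beta$-boundary of $B - B_0$ is that of an $(\alpha,\beta)$-domain $B_1$ from $x$ to $x_0$. Similarly, its $\gamma$-boundary is that of an $(\alpha,\gamma)$-domain $B_2$ from $y_0$ to $y$. We take all domains to miss the basepoint. Then $B - B_1 - B_0 - B_2$ is constant on the complement of $\alpha$, so it is zero. By (P1),
\[
\bigl(\gr(x),\ \kappa(B)\gr(y)\bigr) = \kappa(B_1) \cdot \bigl(\gr(x_0),\ \kappa(B_0)\gr(y_0)\bigr).
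\]
Thus all terms of $T_{\dr}$ have the same degree.

\emph{Generation.} The diagram $(H_{\dr}, \alpha, \delta)$ represents a handlebody $U''$ adjacent to $U_f$. By (P1) and the vanishing in (P2), triangles and quadrilaterals define a homomorphism
\[
\psi \co \Cone(T_{\dr}) \to D(U'').
\]
Reduce $\psi$ modulo the nilpotent ideal spanned by diagrams with a moving strand. Only polygons that avoid the boundary remain. In each idempotent we obtain the map of (P2), where $\alpha'$ is formed by closing up the occupied arcs over bands attached to the boundary and erasing the other arcs. So the reduction of $\Cone(\psi)$ is contractible. Lifting a contraction gives a null-homotopic endomorphism of $\Cone(\psi)$ of the form identity plus nilpotent. It is invertible, so $\Cone(\psi)$ is contractible and $\psi$ is an isomorphism.

Put $n = 2g$, and let $r$ be the rank of the map
\[
\End(D(U_f)) \to \Hom(D(U_f), D(U_{f'}))
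\]
given by composition with $T_{\dr}$. The long exact sequence of the cone and Lemma \ref{key} give
\[
2^n + 2^{n-1} - 2r = \dim \Hom(D(U_f), D(U'')) = 2^{n-1}.
\]
Hence $r = 2^{n-1}$, and $T_{\dr}$ generates.
\end{proof}

\section{The cobordism map and its invariance}

\subsection{Sweeping across the base}

Let $W$ be a CLF from $f$ to $f'$ with $m \geq 1$ critical points. An arc in the square which joins the left edge to the right edge and avoids the critical values has a mapping cylinder over it. A \emph{sweep} $L$ is a sequence $\ell_0, \ldots, \ell_m$ of disjoint embedded arcs of this kind, beginning with the bottom edge and ending with the top edge, with exactly one critical value between consecutive arcs. The corresponding cylinders $f = f_0, \ldots, f_m = f'$ form elementary pairs $(f_{i-1}, f_i)$. Set
\[
F_L = \theta(f_{m-1}, f_m) \circ \cdots \circ \theta(f_0, f_1).
\]

\begin{lemma}\label{hurwitz}
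The morphism $F_L$ does not depend on $L$.
\end{lemma}

\begin{proof}
An isotopy of sweeps does not change the $f_i$, so we need only compare sweeps with the same endpoints. Two such sweeps cut the square into once-marked disks in the same pattern. They are therefore related by a diffeomorphism which fixes the boundary and permutes the critical values, that is, by a braid.

Join the consecutive critical values of $L$ by a chain of arcs, the $i$th of which meets $L$ in a single point of $\ell_i$. The half twists $\sigma_i$ about these arcs generate the braid group \cite[Section 9.1]{FM}. For any braid $w$, the sweeps $wL$ and $w\sigma_i L$ differ only in their $i$th arcs, by a half twist. It suffices to compare two sweeps related in this way.

Consider the strip between their common $(i-1)$st and $(i+1)$st arcs. We can draw its two critical values side by side, so that one middle arc passes above the left value and below the right, while the other passes below the left and above the right. Cut the strip vertically between the two values, and parametrize the fibers over the cut. This presents the strip as a horizontal composition of two CLFs with one critical point each, say from $h$ to $h'$ and from $k$ to $k'$. The two sweeps cross it through the cylinders
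\[
hk,\ h'k,\ h'k' \qquad \text{and} \qquad hk,\ hk',\ h'k'.
\]
By Lemma \ref{whisker} and \eqref{interchange}, both contribute $\theta(h,h') \boxtimes \theta(k,k')$.
\end{proof}

\subsection{Vertical and horizontal gluing}

\begin{proof}[Proof of Theorem \ref{main}]
If $W$ has no critical points, then $f = f'$ and we set $F_W = \Id$. Otherwise, we set $F_W = F_L$ for any sweep $L$. This is well defined by Lemma \ref{hurwitz}. An isomorphism of CLFs takes a sweep to a sweep with the same cylinders, so it preserves $F_W$. Property (1) holds by definition, and property (2) is Lemma \ref{triangle}.

Stacking sweeps of $W$ and $W'$ gives a sweep of $W \circ_v W'$, which proves the first formula in (3). For $W \circ_h W'$, first sweep across $W$ with arcs that continue near the bottom of $W'$. Then sweep across $W'$ with arcs that begin near the top of $W$. By Lemma \ref{whisker}, the resulting map is
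\[
(\Id \boxtimes F_{W'}) \circ (F_W \boxtimes \Id) = F_W \boxtimes F_{W'}.
\]
The final assertion follows from (1)--(3) by induction on the number of pieces in the decomposition.
\end{proof}

\section{Applications}

\subsection{The 2-functor}

We also recover \cite[Theorem 6.1]{Brown}.

\begin{corollary}
The assignments $\Z \mapsto \A(\Z)$, $f \mapsto \CFDA(f)$ and $W \mapsto F_W$ form a weak 2-functor to differential algebras, type $DA$ bimodules and homotopy classes of morphisms.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives compatibility with identity 2-morphisms and with both compositions. The coherence diagrams for $[f] \boxtimes [h] \cong [fh]$ and $[1] \cong \mathbb{I}$ consist of graded isomorphisms, so they commute by Lemma \ref{rigid}.
\end{proof}

\subsection{Forgetting the fibration}\label{forget}

The invariance proof in \cite{Brown} compares decompositions of a fixed fibration, as ours does. The equivalence relation in that paper, however, is phrased using symplectomorphisms, which are not explicitly required to preserve fibers. Our description of $F_W$ covers this broader reading as well. For this supplement only, we quote the functoriality of $\widehat{HF}$.

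\begin{proposition}
Let $W$ and $W'$ be CLFs from $f$ to $f'$. If there is a diffeomorphism between them which respects the edges, the parametrizations and the framed sections, then $F_W = F_{W'}$.
\end{proposition}

\begin{proof}
Let $W^\circ$ be the complement of a neighborhood of the section, so that $\partial W^\circ = -U_f \cup U_{f'}$. Removing a ball and applying the cobordism map to the generator of $\widehat{HF}(S^3)$ gives a class $\phi(W^\circ) \in \widehat{HF}(\partial W^\circ)$. It is invariant under diffeomorphisms relative to the boundary \cite{OS4, JTZ, Zemke}.

For bordered manifolds $U$ and $U'$ with the same boundary, \cite[Theorem 1 and Section 6]{Mor} gives a relatively graded isomorphism
\[
\Hom(D(U), D(U')) \cong \widehat{HF}(-U \cup U').
\]
If $W$ has one critical point, its 2-handle cancels a 1-handle of $\Sigma^\circ \times D^2$. Then $W^\circ$ is a boundary sum of copies of $S^1 \times B^3$, so $\phi(W^\circ)$ is the class of highest degree. This is $\Theta(U_f, U_{f'})$.

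By \cite[Theorem 1.1]{Cohen}, composition of morphisms corresponds to the map of the pair-of-pants cobordism from $(-U \cup U') \sqcup (-U' \cup U'')$ to $-U \cup U''$. Filling in its two incoming ends glues the two fillings along $U'$. So for any $W$ and any sweep, the composition law \cite{Zemke} identifies
\[
\Theta(U_{f_{m-1}}, U_{f_m}) \circ \cdots \circ \Theta(U_{f_0}, U_{f_1})
\]
with $\phi(W^\circ)$. Thus $F_W \boxtimes \Id_K = p_* \phi(W^\circ)$.

Finally, a diffeomorphism of a handlebody which fixes the boundary is isotopic to the identity. So the given diffeomorphism identifies $W^\circ$ with $W'^\circ$ relative to the boundary, and $\phi(W^\circ) = \phi(W'^\circ)$.
\end{proof}

\section{Further remarks}

The sign of a Dehn twist was never used, so Theorem \ref{main} also holds for achiral Lefschetz fibrations. The hypothesis that vanishing cycles are nonseparating, which is part of Brown's definition, is what makes $U_f$ and $U_{f'}$ adjacent.

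Brown reduced the calculation of $F_W$ to that of one elementary map in each genus \cite[Section 6.2]{Brown}. Lemma \ref{key} supplies this map. It is obtained from $x \mapsto \rho \otimes y$ by tensoring with a mapping class bimodule, applying $p_*$, and tensoring with $\widehat{CFAA}(1)$. Each of these operations can be carried out by the algorithm of \cite{Fact}.

\end{document}
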